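\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bJ}{\mathbb J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\La}{\Lambda}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Reduced arc spaces of toric varieties need not be finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth projective toric variety such that, for every ample line bundle, the nilradical of the arc ring of the affine cone is not finitely generated as a differential ideal. Its polytopes are produced by the inductive construction of Dumanski, Feigin, Makedonskyi and Makhlin, so their finiteness results fail without the additional hypotheses. We also replace these hypotheses by a criterion in degree two. For affine functions with two values the criterion always holds, while steps with three values can destroy finite generation.
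\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $P$ be a normal lattice polytope, $X(P)$ its projective toric variety and $R(P)$ the homogeneous coordinate ring. This ring has a generator $X_\al$ for each integer point $\al\in P$. Substituting the series $X_\al(s)=\sum_{j\ge0}X_\al^{(j)}s^j$ into the relations and taking coefficients, one obtains the arc ring $J^\infty(R(P))$. It usually has nilpotents, and we write $J^\infty_\red(R(P))$ for the quotient by the nilradical. By \emph{degree} we mean the grading in which every $X_\al^{(j)}$ has degree one.

The nilradical is preserved by the derivation $X_\al^{(j)}\mapsto(j+1)X_\al^{(j+1)}$. It is natural to ask, for toric and for other varieties, whether finitely many elements together with their derivatives generate it; see \cite{KS,AL,LS}. The answer is positive for cones over flag varieties of type A \cite{FM}, for Veronese embeddings \cite{DF} and for the classical invariants of the special linear group \cite{LS}. It is negative for two crossing lines \cite{BS}. That example relies on the presence of two branches, and we know of no earlier example with a normal variety.

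The toric case was studied by Dumanski, Feigin, Makedonskyi and Makhlin \cite{DFMM}. They introduced \emph{favourable} polytopes (the definition is recalled in Subsection \ref{ss:fav}). For such a polytope
\begin{itemize}
\item the relations of $J^\infty_\red(R(P))$ are generated by finitely many quadrics and their derivatives;
\item the dual of the degree $L$ component is free over the algebra $\cA_L$ of symmetric polynomials in $L$ variables;
\item the graded character is given by an explicit formula.
\end{itemize}
For a nonnegative concave function $\zeta$ on $P$ they consider the polytope which, up to a reflection, is $P^\zeta=\{(x,y): x\in P,\ 0\le y\le\zeta(x)\}$. Their main theorem \cite[Theorem 4.20]{DFMM} says that $P^\zeta$ is favourable if $P$ is, provided that the relations for $P$ come from cubes mapped to $P$ and that these cubes can be lifted below the graph of $\zeta$.

One would like to remove the additional hypotheses, or at least to have finite generation for all normal polytopes. Our main result is that this is impossible, even for smooth varieties and arbitrarily ample embeddings.

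\begin{thm}\label{A}
There is a smooth projective toric variety $X$ of dimension $56$ such that the following holds for the polytope $P$ of every ample line bundle on $X$.
\begin{enumerate}
\item $P$ is obtained from a point by steps $P'\mapsto (P')^\zeta$ with integral affine functions $\zeta$.
\item The ideal of relations of $J^\infty_\red(R(P))$ is not generated in bounded degree. Hence the nilradical of $J^\infty(R(P))$ is not finitely generated as a differential ideal.
\item For infinitely many $L$ the dual of the degree $L$ component is not free over $\cA_L$.
\end{enumerate}
\end{thm}

Polytopes as in (1) are known as Nakajima polytopes. They are normal and their toric ideals have quadratic Gr\"obner bases, see \cite{DHZ} and \cite[Example 4.3]{BDGM}. Thus the cones in Theorem \ref{A} are normal, Koszul, and smooth away from the vertex. The proof rests on the following universality property, which we establish for non-normal polytopes as well.

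\begin{thm}\label{B}
For every normal lattice polytope $Q$ there is a smooth Nakajima polytope $P$ with the following properties for all $L$. The dual of the degree $L$ component of $J^\infty_\red(R(Q))$ is a direct summand of the corresponding $\cA_L$-module for $P$. If $J^\infty_\red(R(Q))$ has a minimal relation of degree $L$, then so does $J^\infty_\red(R(P))$.
\end{thm}

On the positive side, Theorem \ref{ind} gives a version of the inductive step in which no cubes are needed and both the lower and the upper boundary may vary. Together with the examples it yields the following.

\begin{thm}\label{C}
\begin{enumerate}
\item If $P$ is favourable and $\zeta\ge0$ is an integral affine function with at most two values at the integer points of $P$, then $P^\zeta$ is favourable. On the other hand, steps with affine functions whose values lie in $\{0,1,2\}$ can lead from a point to a polytope with properties (2) and (3) of Theorem \ref{A}.
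\item A lattice polygon whose edges are vertical or have integer slopes is favourable. On the other hand, there is a smooth polygon such that each of its dilations has a minimal cubic relation, so that freeness fails in degree three.
\end{enumerate}
\end{thm}

The polygons of \cite[Theorem 4.14]{DFMM} are those in (2) which have a horizontal edge of full width. This excludes, for example, the hexagons of the del Pezzo surface of degree six. We do not know the smallest dimension in which finite generation fails.

In Section \ref{s:prelim} we describe the dual spaces and the minimal relations in terms of symmetric polynomials. Section \ref{s:sym} contains three lemmas on such polynomials. Section \ref{s:ind} treats the inductive step. In Section \ref{s:slice} we show how the relations of a hyperplane slice of one polytope reappear in a larger polytope. The examples, and the proofs of the theorems above, are in Section \ref{s:ex}.

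\section{Preliminaries}\label{s:prelim}

The base field $\Bbbk$ is algebraically closed of characteristic zero, and $\bN=\{0,1,\dots\}$.

\subsection{Arc rings of point configurations}
For a finite set $A\subset\bZ^n$ let $R(A)=\Bbbk[z^\al w:\al\in A]$ and $\bJ=\Bbbk[X_\al^{(j)}:\al\in A,\ j\ge0]$. If $P$ is normal, then $R(P)=R(P\cap\bZ^n)$. Let $\cI(A)\subset\bJ$ be the kernel of the map $X_\al(s)\mapsto z(s)^\al w(s)$ to the arc ring of the torus. The functor $J^\infty_\red$ preserves injections of finitely generated domains \cite[Corollary 1.12]{DFMM}, so
\[J^\infty_\red(R(A))=\bJ/\cI(A).\]
We give $X_\al^{(j)}$ the \emph{weight} $(\al,1)\in\bZ^{n+1}$. Let $\bJ_+$ be the ideal generated by the variables. We say that $A$ has a \emph{minimal relation} of weight $m=(a,L)$, and of degree $L$, if $\cI(A)/\bJ_+\cI(A)$ is nonzero in this weight.

The defining ideal of $J^\infty(R(A))$ is finitely generated as a differential ideal, and the derivation preserves weights. Hence, if $A$ has minimal relations of arbitrarily large degree, the nilradical of $J^\infty(R(A))$ is not finitely generated as a differential ideal.

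\subsection{Dual spaces}
We use the realization of dual spaces from \cite[Sections 2, 3]{DFMM}; the method goes back to \cite{FS}. A \emph{word} of weight $m=(a,L)$ is a sequence $(\al_1,\dots,\al_L)$ of points, its \emph{letters}, with sum $a$. Unless stated otherwise the letters lie in $A$. The \emph{content} $\bar r\in\bN^A$ of a word records the multiplicities of its letters.

Let $\cF_m$ be the algebra of $\fS_L$-equivariant maps from the set of words of weight $m$ to $\Bbbk[t_1,\dots,t_L]$. Then $\cF_m=\bigoplus_{\bar r}\La_{\bar r}$, where $\bar r$ runs over contents and $\La_{\bar r}$ consists of the polynomials symmetric in each group of variables attached to equal letters. Applying a functional to the series $X_{\al_1}(t_1)\cdots X_{\al_L}(t_L)$ identifies $\cF_m$ with the dual of the weight component $\bJ[m]$. All duals are restricted with respect to the grading in which $X_\al^{(j)}$ has degree $j$.

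Let $\cP$ be the polynomial algebra on symbols $p_l[u]$, where $l\ge1$ and the symbol depends linearly on an affine function $u:\bZ^n\to\Bbbk$. Elements of $\cP$ are evaluated at words by
\[p_l[u](\al_1,\dots,\al_L)=\sum_{j=1}^L u(\al_j)t_j^l.\]
Let $\cO_m=\cO_m(A)$ be the image of $\cP$ in $\cF_m$. The elements $p_l[1]$ generate the subalgebra $\cA_L$, and the action of $\cA_L$ considered in \cite{DFMM} is multiplication.

Let $\cO^+_m=\cO_m^+(A)$ consist of those $\phi\in\cF_m$ for which the following holds: for each $\al\in A$ there is a polynomial $H_\al\in\cP[\theta]$ with $\phi=H_\al(t_1)$ on all words with $\al_1=\al$. It does not matter whether the coefficients of $H_\al$ are evaluated at the whole word or at $(\al_2,\dots,\al_L)$, since the values of $p_l[u]$ differ by $u(\al)t_1^l$.

\begin{lem}\label{dual}
The annihilators of $\cI(A)$ and of $\bJ_+\cI(A)$ in $\cF_m$ are $\cO_m$ and $\cO_m^+$ respectively. Thus $\cO_m=J^\infty_\red(R(A))[m]^*$, and $A$ has a minimal relation of weight $m$ if and only if $\cO_m^+\ne\cO_m$.
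\end{lem}
\begin{proof}
Let $u_0=1$ and let $u_1,\dots,u_n$ be the coordinates. We can write $z(s)^\al w(s)=z(0)^\al w(0)\exp\big(\sum_{i,l}c_{i,l}u_i(\al)s^l\big)$ with algebraically independent $c_{i,l}$. The image of $\prod_jX_{\al_j}(t_j)$ is then
\[z(0)^aw(0)^L\exp\Big(\sum_{i,l}c_{i,l}\,p_l[u_i]\Big).\]
The annihilator of the kernel is spanned by the coefficients of the monomials in the $c_{i,l}$, that is, by the monomials in the $p_l[u_i]$. This is the first claim. By that claim, $\phi$ annihilates $X_\al^{(k)}\cI(A)$ if and only if the coefficient of $t_1^k$ in $\phi(\al,\,\cdot\,)$ lies in $\cO_{m-(\al,1)}$. This gives the second claim.
\end{proof}

\begin{rem}\label{indep}
If the support of $\bar r$ is affinely independent, then every function on it is affine. In this case the evaluation map $\cP\to\La_{\bar r}$ is surjective.
\end{rem}

\subsection{Freeness and minimal relations}

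\begin{prop}\label{free}
If $L\ge3$ and $\cO_m$ is free over $\cA_L$, then $\cO_m^+=\cO_m$.
\end{prop}
\begin{proof}
Put $h(\theta)=\prod_j(\theta-t_j)$ and $h_u(\theta)=h(\theta)\sum_ju(\al_j)/(\theta-t_j)$. Expanding at $\theta=\infty$ shows that $h,h_u\in\cO_m[\theta]$. We have $h_u(t_j)=u(\al_j)h'(t_j)$. For some $N\ge1$ the indicator function of each point of $A$ is given on $A$ by a polynomial of degree at most $N$. Hence there are $G_\al\in\cO_m[\theta]$ with $G_\al(t_j)=\delta_{\al,\al_j}h'(t_j)^N$.

Let $\phi\in\cO_m^+$ and $H=\sum_\al G_\al H_\al$. By equivariance $H(t_j)=h'(t_j)^N\phi$ for all $j$. Therefore, for $k\ge0$,
\[q_k\phi=\sum_jt_j^kH(t_j)\in\cO_m,\qquad\text{where } q_k=\sum_jt_j^kh'(t_j)^N\in\cA_L.\]
At a common zero of all the $q_k$ the polynomial $h$ has no simple root. This locus has dimension $\lfloor L/2\rfloor\le L-2$, so the $q_k$ have no common factor. The coordinates of $\phi$ in a basis of $\cO_m$, which a priori are fractions, must therefore lie in $\cA_L$.
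\end{proof}

\subsection{Favourable configurations}\label{ss:fav}
Fix a monomial order $\prec$ on $\bN^A$. Let $E_{\bar r}\subset\La_{\bar r}$ consist of the $\bar r$-components of those elements of $\cO_m$ which vanish on all contents $\bar r'\prec\bar r$. Let $\gamma:A\times A\to\bN$ be symmetric with $\gamma(\al,\al)=0$. On a word of content $\bar r$ put
\[K^\gamma=\prod(t_i-t_j)^{\gamma(\al_i,\al_j)}\in\La_{\bar r},\]
where the product is over the pairs $(i,j)$ such that $\al_i$ precedes $\al_j$ in a fixed total order on $A$. Following \cite{DFMM}, we call $A$ \emph{favourable with exponents $\gamma$} if $E_{\bar r}=K^\gamma\La_{\bar r}$ for all $\bar r$. A polytope is favourable if its set of integer points is, for some $\prec$ and $\gamma$. This implies the three properties listed in the introduction \cite[Sections 2.3, 3.3]{DFMM}. In particular, the character of $\cO_m$ is
\[\sum_{\bar r}\frac{q^{\sum_{\{\al,\be\}}\gamma(\al,\be)r_\al r_\be}}{\prod_\al(1-q)\cdots(1-q^{r_\al})}.\]

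\section{Symmetric polynomials and residues}\label{s:sym}

For a set of indices $I$ we write $t_I=(t_i)_{i\in I}$, and $\Delta$ denotes the Vandermonde product.

\subsection{A residue formula}
The next lemma is a form of the classical residue formula for the push-forward from a Grassmann bundle. It allows an element of $\cP$ to single out the letters lying on a given face.

\begin{lem}\label{res}
Fix a weight $m$, an affine function $v:\bZ^n\to\bZ$ and a symmetric polynomial $H\in\cP[\theta_1,\dots,\theta_k]$. There is $G\in\cP$ whose value at every word of weight $m$ with letters in $\{\al\in\bZ^n: v(\al)\ge0\}$ is
\begin{equation}\label{resf}
\sum_I H(t_I)\prod_{i\in I,\ j\notin I}(t_i-t_j)^{v(\al_j)-1}.
\end{equation}
Here $I$ runs over the $k$-element subsets of $\{j:v(\al_j)=0\}$.
\end{lem}
\begin{proof}
The number $N=\sum_j(v(\al_j)-1)$ depends only on $m$. The expansion of the function $\Omega(\theta)=\prod_j(\theta-t_j)^{v(\al_j)-1}$ at infinity is $\theta^N\exp\big(-\sum_lp_l[v-1]\theta^{-l}/l\big)$. Using this expansion, let $G\in\cP$ be the coefficient of $(\theta_1\cdots\theta_k)^{-1}$ in
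\[\frac1{k!}H(\theta_1,\dots,\theta_k)\prod_{a\ne b}(\theta_a-\theta_b)\prod_a\Omega(\theta_a).\]
The value of $G$ is the sum of the iterated residues at the finite poles. The poles of $\Omega$ are simple and lie at the $t_j$ with $v(\al_j)=0$. A choice with a repeated pole contributes zero. Each of the $k!$ orderings of a set $I$ contributes $1/k!$ times the term in \eqref{resf}, because $\prod_{a\ne b}(\theta_a-\theta_b)$ cancels the factors $(t_i-t_j)^{-1}$ with $i,j\in I$.
\end{proof}

\subsection{A clustering polynomial}
The following polynomial is the Read--Rezayi wave function \cite{RR}, in the symmetrized form of \cite{CGT}.

\begin{lem}\label{cluster}
For $b\ge1$ and $k\ge0$ there is a symmetric polynomial $S_{b,k}$ in $bk$ variables which vanishes whenever $b+1$ variables coincide, and which equals $\Delta(t_1,\dots,t_k)^{2b}$ when its arguments are $t_1,\dots,t_k$, each taken $b$ times.
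\end{lem}
\begin{proof}
Split the variables into $b$ groups of size $k$, multiply the squared Vandermonde products of the groups, and sum over all splittings. If $b+1$ variables coincide, every term vanishes. In the second situation the nonzero terms are those in which each group consists of $t_1,\dots,t_k$. Divide by the number of such terms.
\end{proof}

\subsection{Sums over colourings}
Let $\bar k=(k_0,\dots,k_{\nu-1})\in\bN^\nu$ have sum $L$. A \emph{colouring} is a map $c:\{1,\dots,L\}\to\{0,\dots,\nu-1\}$ whose fibres $I_i$ have sizes $k_i$. Put
\[R_c=\prod_{c(j)<c(j')}(t_j-t_{j'}),\qquad \Delta_c=\prod_i\Delta(t_{I_i})^2,\qquad t^c=\prod_jt_j^{c(j)}.\]

\begin{lem}\label{flag}
\begin{enumerate}
\item If $c\mapsto f_c\in\Bbbk[t_1,\dots,t_L]$ is $\fS_L$-equivariant, then $\sum_cf_c/R_c\in\cA_L$.
\item Let $\nu=2b+1$ and let $k_i$ be the number of integers in $[0,L-1]$ congruent to $i$ modulo $\nu$. Then $\sum_ct^c\Delta_c^b/R_c=\pm1$.
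\end{enumerate}
\end{lem}
\begin{proof}
Fix a colouring $c$ and let $\mathrm{Alt}$ be the alternating sum over $\fS_L$. Since $\Delta(t_1,\dots,t_L)=\pm R_c\prod_i\Delta(t_{I_i})$, the sum in (1) equals
\[\pm\frac{\mathrm{Alt}(\Psi)}{\Delta(t_1,\dots,t_L)\prod_ik_i!},\qquad\text{where }\Psi=f_c\prod_i\Delta(t_{I_i}).\]
This proves (1).

In (2) we have $\Psi=t^c\prod_i\Delta(t_{I_i})^\nu$. The vertices of its Newton polytope are the $\prod_i k_i!$ exponent vectors whose restriction to each $I_i$ is a permutation of $i,i+\nu,\dots,i+(k_i-1)\nu$. They are permutations of $0,1,\dots,L-1$ and occur with coefficients $\pm1$. Any other point of the polytope has the same coordinate sum and a strictly smaller Euclidean norm. Hence every other monomial of $\Psi$ has a repeated exponent and is killed by $\mathrm{Alt}$. Since $\nu$ is odd, $\Psi$ is alternating under $\prod_i\fS_{k_i}$, so all the vertices contribute equally. Thus $\mathrm{Alt}(\Psi)=\pm\Delta(t_1,\dots,t_L)\prod_ik_i!$.
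\end{proof}

\section{Inductive construction}\label{s:ind}

\subsection{Degree two}
Let $m=(a,2)$, so that a word is determined by its first letter. We need two observations.
\begin{itemize}
\item[(D1)] If $\phi\in\cO_m$, then the coefficient of $(t_1-t_2)^kt_2^j$ in $\phi$ is a polynomial of degree at most $k$ in $\al_1$. Indeed, $p_l[u]=u(\al_1)(t_1^l-t_2^l)+\mathrm{const}\cdot t_2^l$.
\item[(D2)] If a polynomial $q(\al_1)$ of degree $k$ is even or odd under $\al_1\mapsto a-\al_1$, then $(t_1-t_2)^kq(\al_1)\in\cO_m$. Indeed, this is a polynomial in $(t_1-t_2)^2$ and the elements $(t_1-t_2)(u(\al_1)-u(\al_2))=2p_1[u]-\mathrm{const}\cdot p_1[1]$.
\end{itemize}
For $\al,\be\in A$ let $\Pi(\al,\be)$ be the set of $\al'\in A$ such that $\be'=\al+\be-\al'$ lies in $A$ and $X_{\al'}X_{\be'}\prec X_\al X_\be$. Consider the condition
\begin{itemize}
\item[$(*)$] for all $\al\ne\be$, every polynomial of degree less than $\gamma(\al,\be)$ which vanishes on $\Pi(\al,\be)$ also vanishes at $\al$.
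\end{itemize}
The conditions for $(\al,\be)$ and $(\be,\al)$ are equivalent, by the reflection $\al'\mapsto\be'$.

\begin{lem}\label{two}
Condition $(*)$ holds if and only if $E_{\bar r}\subset K^\gamma\La_{\bar r}$ for all $\bar r$.
\end{lem}
\begin{proof}
In degree two the inclusions follow from $(*)$ by (D1). If $q$ violates $(*)$, so does its even or its odd part, and (D2) shows that an inclusion fails.

It remains to pass from degree two to any degree. Let $\phi\in\cO_m$ vanish on the contents smaller than $\bar r$. Take a word of content $\bar r$ with $\al_1\ne\al_2$, and fix its letters $\al_3,\dots,\al_L$. As a function of the first two letters, the coefficient in $\phi$ of a monomial in $t_3,\dots,t_L$ lies in $\cO_{(\al_1+\al_2,2)}$. It vanishes on smaller contents because $\prec$ is a monomial order. So the value of $\phi$ is divisible by $(t_1-t_2)^{\gamma(\al_1,\al_2)}$, and by equivariance it is divisible by $K^\gamma$.
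\end{proof}

\subsection{The inductive step}
Let $A$ be favourable with exponents $\gamma$, and let $g\le f$ be any functions $A\to\bZ$. Put
\[\tilde A=\{(\al,y)\in A\times\bZ: g(\al)\le y\le f(\al)\}.\]
We use the orders of \cite[Section 4.3]{DFMM}. The points of $\tilde A$ are listed by decreasing $f(\al)-y$, with ties broken by a fixed order on $A$. Contents are compared first by their projections to $\bN^A$. If these agree, the smaller content is the one with smaller multiplicity at the first point where they differ. If $\tilde\al=(\al,y)$ precedes $\tilde\be=(\be,y')$, let $\varkappa(\tilde\al,\tilde\be)=\varkappa(\tilde\be,\tilde\al)$ be the number of points over $\be$ listed strictly between them. Put $\tilde\gamma(\tilde\al,\tilde\be)=\gamma(\al,\be)+\varkappa(\tilde\al,\tilde\be)$.

\begin{thm}\label{ind}
The set $\tilde A$ is favourable with exponents $\tilde\gamma$ if and only if it satisfies $(*)$ for $\tilde\gamma$. This is so in each of the following cases:
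\begin{itemize}
\item[(a)] $g=0$ and $f$ is affine with at most two values on $A$;
\item[(b)] $A=\{0,\dots,N\}$, with the order and the exponents obtained by applying (a) to a point, $g$ is convex and $f$ is concave.
\end{itemize}
\end{thm}

The first assertion isolates the mechanism of the proof in \cite{DFMM}, where the cubes serve to verify $(*)$. Lemma \ref{res} replaces the technical lemma of \cite[Section 3.4]{DFMM}.

\begin{proof}
By Lemma \ref{two}, for the first assertion it suffices to show that $E_{\bar r}\supset K^{\tilde\gamma}\La_{\bar r}$ always holds.

Suppose first that $A$ is affinely independent. We claim that for each $\psi\in\La_{\bar r}$ some element of $\cP$ equals $K^\varkappa\psi$ on $\bar r$ and vanishes on the lexicographically smaller contents of the same weight. We use induction on $|\tilde A|$, allowing empty fibres. Let $\tilde\al=(\al,g(\al))$ be the first point and $k=r_{\tilde\al}$. The function $v(\be,y)=y-g(\be)+1-\delta_{\al,\be}$ is affine (take $A$ to be a set of basis vectors). It vanishes at $\tilde\al$ and equals $\varkappa(\tilde\al,\,\cdot\,)+1$ at the other points. We may assume that $\psi=\psi_1\psi_2$, where $\psi_1$ depends on the variables attached to $\tilde\al$ and $\psi_2$ on the rest. Take the element given by induction for $\tilde A\setminus\{\tilde\al\}$ and $\psi_2$. Replace $p_l[u]$ in it by $p_l[u]-u(\tilde\al)\sum_a\theta_a^l$, multiply by $\psi_1(\theta_1,\dots,\theta_k)$, and apply Lemma \ref{res}. The sum \eqref{resf} is empty if $\tilde\al$ occurs fewer than $k$ times, and has one term if it occurs $k$ times. This proves the claim.

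For general $A$, apply the claim with $A$ replaced by an affinely independent set of the same size. Let $\bar\rho$ be the projection of $\bar r$. On words whose content projects to $\bar\rho$, the resulting element has the form $\sum_s\lambda_sG_s$, where $\lambda_s\in\La_{\bar\rho}$ and the $G_s$ are polynomials in the $p_l[y]$. As $A$ is favourable, there are $G'_s\in\cP$ which equal $K^\gamma\lambda_s$ on $\bar\rho$ and vanish on the smaller contents of $A$. The element $\sum_sG_s'G_s$ shows that $K^{\tilde\gamma}\psi\in E_{\bar r}$.

We now verify $(*)$. Let $\tilde\al=(\al,y)$ precede $\tilde\be=(\be,y')$, and write $\varkappa=\varkappa(\tilde\al,\tilde\be)$. For $1\le i\le\varkappa$ the point $(\be,y'-i)$ comes after $\tilde\al$, which forces $i\le f(\al)-y$. Hence $(\al,y+i)\in\Pi(\tilde\al,\tilde\be)$. Let $q$ have degree less than $\tilde\gamma(\tilde\al,\tilde\be)$ and vanish on $\Pi(\tilde\al,\tilde\be)$. Let $q'$ be its $\varkappa$-th forward difference in the last coordinate. Then $q'(\tilde\al)=\pm q(\tilde\al)$ and $\deg q'<\gamma(\al,\be)$. If $\al=\be$, then $q'=0$ and we are done.

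Otherwise, for $\al'\in\Pi(\al,\be)\cup\{\al,\be\}$ and $\be'=\al+\be-\al'$ put
\[g_1(\al')=\max\{g(\al'),\,y+y'-f(\be')\},\qquad f_1(\al')=\min\{f(\al'),\,y+y'-g(\be')\}-\varkappa.\]
Then $q'(\al',k)=0$ for $\al'\in\Pi(\al,\be)$ and integers $k\in[g_1(\al'),f_1(\al')]$. Moreover $g_1(\al)\le y\le f_1(\al)$, and $f_1-g_1$ takes the same value at $\al'$ and $\be'$.

In case (a) we have $\{f(\al'),f(\be')\}=\{f(\al),f(\be)\}$. So $f_1-g_1$ is constant, and $g_1$, being a function of the two-valued affine function $f$, is affine. The polynomial $\al'\mapsto q'\big(\al',g_1(\al')+y-g_1(\al)\big)$ vanishes on $\Pi(\al,\be)$. By $(*)$ for $A$ it vanishes at $\al$, as required.

In case (b) the set $\Pi(\al,\be)$ consists of the integers strictly between $\al$ and $\be$, and $\gamma(\al,\be)=|\al-\be|-1$. We treat $\al<\be$, the other case being its mirror image. The function $g_1$ is convex and $f_1$ is concave. Choose an integer $y''\in[g_1(\be),f_1(\be)]$. For a suitable integer $s$, write $(\be,y'')-\tilde\al$ as a sum of $\be-\al$ steps, each equal to $(1,s)$ or $(1,s+1)$. Adding any $i$ of these steps to $\tilde\al$ gives a point of height at most
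\[\min\{y+(s+1)i,\ y''-s(\be-\al-i)\}\le f_1(\al+i).\]
The inequality holds because, if $f_1(\al+i)<y+(s+1)i$, then some increment of $f_1$ before $\al+i$ is at most $s$, and hence so are all later ones. In the same way the height is at least $g_1(\al+i)$. Now take the iterated difference of $q'$ at $\tilde\al$ along all the steps but one. It is zero for degree reasons, and all its terms except $\pm q'(\tilde\al)$ vanish. So $q'(\tilde\al)=0$.
\end{proof}

\section{Arc rings of slices}\label{s:slice}

Let $A\subset\bZ^n$ be finite and let $\xi$ be an integral affine function which is nonnegative on $A$. Fix integers $b\ge1$ and $d,d'\ge b$, and let $\nu=2b+1$. Writing $|y|$ for the sum of coordinates, put
\begin{align*}
B&=\{\al\in A:\xi(\al)=b\},\\
\widehat A&=\{(\al,y,y')\in A\times\bN^\nu\times\bN^\nu:\ |y|-d=|y'|-d'=\xi(\al)-b\}.
\end{align*}
The slice $B$ is in general not a face of $A$, and $R(B)$ need not be normal even when $R(A)$ and $R(\widehat A)$ are. Nevertheless, $\widehat A$ inherits the minimal relations of $B$.

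\begin{thm}\label{slice}
Let $m=(a,L)$ be the weight of a word with letters in $B$. Let $\bar k$ be as in Lemma \ref{flag}(2), and put $\widehat m=(a,d\bar k,d'\bar k,L)$. Then the $\cA_L$-module $\cO_m(B)$ is a direct summand of $\cO_{\widehat m}(\widehat A)$, and there is an injection
\[\cO_m^+(B)/\cO_m(B)\hookrightarrow\cO^+_{\widehat m}(\widehat A)/\cO_{\widehat m}(\widehat A).\]
\end{thm}

\subsection{Technical lemma}
We first construct an element of $\cP$ which depends only on $y,y'$ and vanishes unless every letter lies over $B$. In this subsection $\nu\ge0$ and $\bar k\in\bN^\nu$ are arbitrary, and $L=|\bar k|$. Call a word $(y_j,y_j')_{j=1}^L$ with letters in $\bN^\nu\times\bN^\nu$ \emph{admissible} if
\[\sum_jy_j=d\bar k,\qquad\sum_jy'_j=d'\bar k,\qquad \varepsilon_j:=|y_j|-d=|y_j'|-d'\ge-b\quad\text{for all }j.\]
Call it \emph{pure} with colouring $c$ if $y_j=de_{c(j)}$ and $y'_j=d'e_{c(j)}$ for all $j$, where $e_0,\dots,e_{\nu-1}$ is the standard basis.

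\begin{lem}\label{F}
There is an element $F$ of the algebra $\cP$ of $\bZ^\nu\times\bZ^\nu$ which equals $R_c^{d+d'-1}\Delta_c^b$ at the pure word with colouring $c$, and vanishes at all admissible words that are not pure.
\end{lem}
\begin{proof}
We use induction on $\nu$, starting with $F=1$ for $\nu=0$. Let $\eta_i,\eta_i'$ be the coordinate functions on the two factors. Put $k=k_0$, $\pi_l=\theta_1^l+\dots+\theta_k^l$ and $v=\eta'_1+\dots+\eta'_{\nu-1}$. Define symmetric polynomials $H_1,H_2,H_3\in\cP[\theta_1,\dots,\theta_k]$ as follows.
\begin{itemize}
\item To get $H_1$, express $S_{b,k}$ through power sums and replace the $l$-th power sum by $p_l[\eta_0']-(d'-b)\pi_l$.
\item To get $H_2$, express $\prod_{i=1}^{dk}\prod_{j=1}^{L-k}(\lambda_i-\mu_j)$ through the power sums of the $\lambda_i$ and of the $\mu_j$, and replace these by $p_l[\eta_0]$ and $p_l[1]-\pi_l$ respectively.
\item To get $H_3$, take the element $F'$ given by induction for the colours $1,\dots,\nu-1$. It is a polynomial in the $p_l[1]$, $p_l[\eta_i]$, $p_l[\eta_i']$ with $i\ge1$. Replace $p_l[1]$ by $p_l[1]-\pi_l$.
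\end{itemize}
Let $F$ be given by Lemma \ref{res} for $v$ and $H=H_1H_2H_3$. Consider an admissible word and a set $I$ whose term in \eqref{resf} is nonzero.

For $j\in I$ the function $v$ vanishes at the $j$-th letter, so $y_j'=(d'+\varepsilon_j)e_0$. Hence $H_1(t_I)$ is the value of $S_{b,k}$ at the multiset which contains $t_j$ with multiplicity $b+\varepsilon_j\ge0$ for $j\in I$, and with multiplicity $y'_{j,0}$ for $j\notin I$. This multiset does have $d'k-(d'-b)k=bk$ elements. By Lemma \ref{cluster}, $\varepsilon_j\le0$ for all $j\in I$.

Next,
\[H_2(t_I)=\prod_{i=1}^L\prod_{j\notin I}(t_i-t_j)^{y_{i,0}}.\]
Since this is nonzero, $y_{j,0}=0$ for all $j\notin I$. Therefore
\[dk=\sum_{j\in I}y_{j,0}\le\sum_{j\in I}(d+\varepsilon_j)\le dk.\]
Equality holds throughout, so $y_j=de_0$ and $y_j'=d'e_0$ for $j\in I$. Consequently $y'_{j,0}=0$ for $j\notin I$. The letters outside $I$ thus form an admissible word for the colours $1,\dots,\nu-1$, and $H_3(t_I)$ is the value of $F'$ at this word. By induction it is pure, and so the whole word is pure.

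For the pure word with colouring $c$ the sum \eqref{resf} has the single term $I=I_0$. With $\rho=\prod_{i\in I,\,j\notin I}(t_i-t_j)$, this term is $\Delta(t_I)^{2b}\cdot\rho^d\cdot F'\cdot\rho^{d'-1}=R_c^{d+d'-1}\Delta_c^b$.
\end{proof}

\subsection{Proof of Theorem \ref{slice}}
Since $\xi\ge0$ on $A$, every word $(\al_j,y_j,y_j')_j$ of weight $\widehat m$ in $\widehat A$ projects to an admissible word $(y_j,y_j')_j$. If the projection is pure, then all $\al_j$ lie in $B$. For $\phi\in\cF_m(B)$ define $\iota\phi\in\cF_{\widehat m}(\widehat A)$ to be $F\cdot\phi(\al_1,\dots,\al_L)$ if the projection is pure, and zero otherwise.

If $\phi$ is represented by $G\in\cP$, then $\iota\phi$ is represented by $FG$, by Lemma \ref{F}. If $\phi\in\cO_m^+(B)$ with polynomials $H_\al$, then $\iota\phi\in\cO^+_{\widehat m}(\widehat A)$: use $FH_\al$ for the letters over $\al\in B$, and zero for the other letters. Thus
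\[\iota\,\cO_m(B)\subset\cO_{\widehat m}(\widehat A),\qquad\iota\,\cO^+_m(B)\subset\cO^+_{\widehat m}(\widehat A).\]

We now construct a left inverse. For $\Phi\in\cF_{\widehat m}(\widehat A)$ and a word of weight $m$ in $B$ define the rational function
\[(\tau\Phi)(\al_1,\dots,\al_L)=\sum_{c_1,\dots,c_{d+d'}}\frac{t^{c_1}}{R_{c_1}\cdots R_{c_{d+d'}}}\;\Phi\Big(\big(\al_j,\ \textstyle\sum_{s\le d}e_{c_s(j)},\ \sum_{s>d}e_{c_s(j)}\big)_{j=1}^L\Big),\]
where each $c_s$ runs over all colourings. The argument of $\Phi$ is a word of weight $\widehat m$ in $\widehat A$. Its projection is pure exactly when all the $c_s$ are equal. By Lemmas \ref{F} and \ref{flag}(2),
\[\tau\iota\phi=\phi\sum_c\frac{t^c\Delta_c^b}{R_c}=\pm\phi.\]

We claim that $\tau\,\cO_{\widehat m}(\widehat A)\subset\cO_m(B)$. It suffices to consider $\Phi=GG'$, where $G$ is a monomial in the $p_l[u]$ with $u$ depending only on $\al$, and $G'$ is a monomial in the $p_l[\eta_i]$ and $p_l[\eta_i']$. At the word above,
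\[p_l[\eta_i]=\sum_{s\le d}\ \sum_{j:\,c_s(j)=i}t_j^l,\]
and similarly for $\eta_i'$. So the value of $G'$ is a sum of products $\prod_sf^{(s)}_{c_s}$, where each $f^{(s)}$ is an equivariant family of polynomials not depending on the $\al_j$. Summing over each $c_s$ separately and using Lemma \ref{flag}(1), we get $\tau\Phi\in\cA_LG\subset\cO_m(B)$.

Both $\iota$ and $\tau$ are $\cA_L$-linear, which gives the direct summand. Finally, if $\phi\in\cO_m^+(B)$ and $\iota\phi\in\cO_{\widehat m}(\widehat A)$, then $\phi=\pm\tau\iota\phi\in\cO_m(B)$. This gives the injection. \qed

\subsection{Several equations}\label{ss:several}
Theorem \ref{slice} extends to a slice $B=\{\xi_1=b_1,\dots,\xi_s=b_s\}$, where each $\xi_i$ is nonnegative on $A$ and $\widehat A$ has one pair $(y_i,y_i')$ for each equation. Indeed, let $A_i$ be the set in which the first $i$ equations have been replaced by such pairs and the other equations are still imposed. Then $A_0=B$ and $A_s=\widehat A$. The sets $A_{i-1}$ and $A_i$ are the two sets of Theorem \ref{slice} for the configuration obtained from $A_{i-1}$ by omitting the $i$-th equation.

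Now let $\xi_1,\dots,\xi_s$ be linear forms on $\bZ^N$ with nonnegative integer coefficients, and let $b_i\ge1$. For positive integers $C_e,D_i,D_i'$ consider the polytope
\begin{equation}\label{P}
P=\left\{(x,y_1,y_1',\dots,y_s,y_s')\ \middle|\ \begin{array}{l}0\le x_e\le C_e,\quad y_i,y_i'\in\mathbb R_{\ge0}^{2b_i+1},\\ |y_i|=D_i+\xi_i(x),\quad|y'_i|=D'_i+\xi_i(x)\end{array}\right\}.
\end{equation}
Forgetting the coordinates $y_{i,0}$ and $y'_{i,0}$ identifies it with a full-dimensional lattice polytope in dimension $N+4\sum_ib_i$.

\begin{lem}\label{smooth}
The polytopes \eqref{P} are Nakajima polytopes. For fixed $\xi_i$ and $b_i$ they are, up to translation, exactly the polytopes of the ample line bundles on one smooth projective toric variety.
\end{lem}
\begin{proof}
The coordinates can be added one at a time by the inequalities $0\le x_e\le C_e$ and
\[0\le y_{i,k}\le D_i+\xi_i(x)-y_{i,1}-\dots-y_{i,k-1}\qquad(1\le k\le 2b_i),\]
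and likewise for $y_i'$. This is the first claim.

Since $D_i+\xi_i$ and $D_i'+\xi_i$ are positive on the box, $P$ is combinatorially a product of segments and simplices. At each vertex the facet normals form a block triangular matrix with unimodular diagonal blocks. So the normal fan is smooth and does not depend on $C,D,D'$. Conversely, take a lattice polytope with this normal fan and move the appropriate vertex to the origin. It is then given by \eqref{P} for some integers $C_e,D_i,D'_i$. These are the lattice lengths of the edges at the origin, so they are positive.
\end{proof}

\begin{cor}\label{univ}
Let $B=\{x\in\bN^N:\xi_i(x)=b_i\text{ for all }i\}$, and suppose that $x_e\le C_e$ on $B$ for all $e$. Let $P$ be as in \eqref{P}. Then for every $L$ the dual of the degree $L$ component of $J^\infty_\red(R(B))$ is a direct summand of the corresponding $\cA_L$-module for $P$. If $B$ has a minimal relation of degree $L$, then so does $P$.
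\end{cor}
\begin{proof}
Apply Theorem \ref{slice} repeatedly, as above. Take for $A$ the integer points of the box, and put $d_i=D_i+b_i$, $d'_i=D'_i+b_i$. Distinct weights $m$ give distinct weights $\widehat m$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Arbitrary polytopes}
\begin{proof}[Proof of Theorem \ref{B}]
Translate $Q$ into the positive orthant and add an integer slack variable for each facet. Add one more slack variable so that the sum of all the variables is a positive constant. This identifies the integer points of $Q$, by an affine isomorphism, with the nonnegative integer solutions of a system of linear equations. Adding a large multiple of the last equation to the others makes all coefficients and right-hand sides positive. Now apply Lemma \ref{smooth} and Corollary \ref{univ} with large $C_e$.
\end{proof}

\subsection{A non-normal hypersurface}
The hypersurface in the next proposition has two branches along $X_\al=X_{\al'}=0$, so the proposition is a toric counterpart of the example in \cite{BS}. We need the additional fact that the degrees are unbounded.

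\begin{prop}\label{seed}
Let $B=\{\al,\al',\be_1,\be_2,\be_3,\be_1',\be_2',\be_3'\}$, and suppose that every affine dependence among these eight points is a multiple of
\begin{equation}\label{circ}
2\al+\be_1+\be_2+\be_3=2\al'+\be_1'+\be_2'+\be_3'.
\end{equation}
Then $B$ has minimal relations of arbitrarily large degree.
\end{prop}
\begin{proof}
Let $\mu$ be a multiset of the six points $\be_i,\be_i'$. Adding $\mu$ to the two sides of \eqref{circ} gives two contents $\bar r,\bar r'$ of the same weight $m(\mu)$, and there are no other contents of this weight. Their supports are affinely independent, so $\cP\to\La_{\bar r}$ and $\cP\to\La_{\bar r'}$ are surjective. Let $t,t'$ be the two variables attached to $\al$, and put
\[\phi_{e,\mu}=\big((t-t')^{2e},\,0\big)\in\La_{\bar r}\oplus\La_{\bar r'}=\cF_{m(\mu)}.\]

\emph{Step 1: for each $\mu$ we have $\phi_{e,\mu}\in\cO_{m(\mu)}$ for all large $e$.}
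The image in $\La_{\bar r}$ of the kernel of $\cP\to\La_{\bar r'}$ is an ideal $\mathfrak a$. By the Nullstellensatz it suffices to show that $t=t'$ at each zero of $\mathfrak a$. Such a zero gives values in $\Bbbk$ to the variables of a word of content $\bar r$ and to those of a word of content $\bar r'$, such that all the $p_l[u]$ agree. The sums $\sum_ju(\al_j)$ also agree. By the Vandermonde determinant, for each $\lambda\in\Bbbk$ the subwords formed by the letters whose variable equals $\lambda$ have the same weight. For $\lambda=t$ the first subword contains $\al$ and the second does not. Their contents then differ by a nonzero integer multiple of \eqref{circ}, so the first contains $\al$ twice. Thus $t=t'$.

\emph{Step 2: if all six multiplicities of $\mu$ equal $2e$, then $\phi_{e,\mu}\notin\cO_{m(\mu)}$.}
Let $C=\Bbbk[\epsilon]/(\epsilon^{2e+1})$. The series $f(s)=(1-\epsilon^2s^2)^{1/2}$ is a polynomial in $C[s]$ of degree at most $2e$. To define a homomorphism $\La_{\bar r}\to C$, we may prescribe for each letter $\delta$ the image $f_\delta$ of $\prod_{j:\,\al_j=\delta}(1-t_js)$. Any polynomial of degree at most $r_\delta$ with constant term $1$ is allowed. Take
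\[f_\al=f^2,\ f_{\be_i}=f,\ f_{\be'_i}=1\ \text{ for }\La_{\bar r},\qquad f_{\al'}=f^2,\ f_{\be'_i}=f,\ f_{\be_i}=1\ \text{ for }\La_{\bar r'}.\]
Each homomorphism sends $-\sum_lp_l[u]s^l/l$ to $\sum_\delta u(\delta)\log f_\delta$. By \eqref{circ} the two results coincide. So the two induced maps $\cF_{m(\mu)}\to C$ agree on $\cO_{m(\mu)}$. But they send $\phi_{e,\mu}$ to $(4\epsilon^2)^e\ne0$ and to $0$.

\emph{Step 3.} Suppose that there are no minimal relations of degree greater than $L_0$. By Step 1, choose $e$ such that $\phi_{e,\mu}\in\cO_{m(\mu)}$ for the finitely many $\mu$ for which $m(\mu)$ has degree at most $L_0$. We show by induction on the degree that this holds for all $\mu$, which contradicts Step 2. In degrees above $L_0$ it is enough to check that $\phi_{e,\mu}\in\cO^+_{m(\mu)}$. Let $\delta\in B$. If $\delta$ occurs in $\mu$, then $\phi_{e,\mu}(\delta,\,\cdot\,)=\phi_{e,\mu-\delta}$, and the induction hypothesis provides $H_\delta$. Otherwise $\delta$ occurs in only one of $\bar r,\bar r'$, and Remark \ref{indep} provides $H_\delta$.
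\end{proof}

\subsection{The Petersen graph with an extra edge}
It remains to realize this configuration as a slice of a unit cube. We use the half-integrality of perfect matchings of the Petersen graph, a familiar source of non-normal semigroups \cite{Lo,Go}.

Take a hexagon with vertices $h_i$, $i\in\bZ/6$, three vertices $n_i$, $i\in\bZ/3$, and a vertex $o$. Join $h_i$ to $n_{i\bmod3}$, and join $o$ to each $n_i$. This is the Petersen graph. Let $\Gamma$ be obtained by adding the edge $n_1n_2$, so that $\Gamma$ has $10$ vertices and $16$ edges.

A perfect matching which avoids $n_1n_2$ matches two of the $n_i$ to vertices of the hexagon. These two vertices are not opposite, and the other four can be matched only if the two are adjacent. This gives six matchings
\[M_i=\{n_ih_i,\ n_{i+1}h_{i+1},\ on_{i+2},\ h_{i+2}h_{i+3},\ h_{i+4}h_{i+5}\},\qquad i\in\bZ/6.\]
The perfect matchings containing $n_1n_2$ are
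\[N_j=\{n_1n_2,\ on_0,\ h_jh_{j+1},\ h_{j+2}h_{j+3},\ h_{j+4}h_{j+5}\},\qquad j=0,1.\]
The incidence vectors satisfy
\[2N_1+M_0+M_2+M_4=2N_0+M_1+M_3+M_5.\]
This is the only linear dependence up to a scalar. Indeed, the edge $n_ih_i$ lies only in $M_{i-1}$ and $M_i$, so the coefficients of the $M_i$ alternate in sign. The edges of the hexagon then determine the coefficients of $N_0$ and $N_1$. So the set $B\subset\{0,1\}^{16}$ of perfect matchings satisfies the hypothesis of Proposition \ref{seed}.

\begin{proof}[Proof of Theorem \ref{A}]
For each vertex $v$ of $\Gamma$ put $\xi_v(x)=\sum_{e\ni v}x_e$ and $b_v=1$. Then $B=\{x\in\bN^{16}:\xi_v(x)=1\text{ for all }v\}$. Let $X$ be the variety of Lemma \ref{smooth}. Its dimension is $16+4\cdot10=56$, and the same lemma gives (1). Since $B\subset\{0,1\}^{16}$, Corollary \ref{univ} applies to every ample line bundle on $X$. Together with Proposition \ref{seed} it gives (2). A graded direct summand of a free $\cA_L$-module is free, so (3) follows from (2) and Proposition \ref{free}.
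\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
The first claim is Theorem \ref{ind}(a). For the second, let $A$ be the set of nonnegative integer vectors $(x_{v,e})$, indexed by the incident vertex-edge pairs of $\Gamma$, such that $\sum_{e\ni v}x_{v,e}=1$ for all $v$. Its convex hull is a product of unimodular simplices, and is obtained from a point by steps with values in $\{0,1\}$. Orient each edge $e=vw$ and put $\xi_e=x_{v,e}+1-x_{w,e}$. This function has values in $\{0,1,2\}$ on $A$, and the slice on which all $\xi_e$ equal $1$ is affinely isomorphic to $B$. Apply Subsection \ref{ss:several} with all $b,d,d'$ equal to $1$. The resulting set $\widehat A$ has minimal relations of unbounded degree, and Proposition \ref{free} applies as before. It is obtained from $A$ by steps with the functions $\xi_e$, $\xi_e-y_{e,1}$ and $\xi_e-y'_{e,1}$, whose values lie in $\{0,1,2\}$.
\end{proof}

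\subsection{Polygons}
\begin{proof}[Proof of Theorem \ref{C}(2)]
The first claim is Theorem \ref{ind}(b). For the second, let $T$ be the triangle with vertices $a_1=(4,0)$, $a_2=(0,5)$, $a_3=(-7,-7)$. Its edges have lattice length one. The vectors $v_1=(-1,0)$, $v_2=(0,-1)$, $v_3=(1,1)$ have sum zero, and each $a_i+4v_i$ is interior to $T$. Choose a smooth lattice polygon $S\ni0$ whose normal fan refines that of $T$. Then $P=NT+S$ is smooth for all $N\ge1$. Consider a dilation $cP$ and its points $\be_i=cNa_i$.

Fix $i<j$ and consider the integer points $\al\in cP$ such that $\be_i+\be_j-\al\in cP$. The line through $\be_i,\be_j$ supports $cNT$, so these points lie on $O(c)$ lattice lines parallel to it. The line itself carries at most $cN+O(c)$ of them. Here the constants depend only on $S$ and $T$. Hence there is a constant $C$, independent of $c$ and $N$, such that a product of at most $c(N+C)$ affine functions vanishes at all these points except $\be_i$, and is nonzero at $\be_i$. Apply (D2) to its even part. This gives an element of $\cO_{(\be_i+\be_j,2)}$ which equals $(t_i-t_j)^{e_{ij}}$ on $(\be_i,\be_j)$, with $e_{ij}\le c(N+C)$, and vanishes on the other contents.

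Let $m=(\be_1+\be_2+\be_3,3)$. Define $\phi\in\cF_m$ to be $\prod_{i<j}(t_i-t_j)^{e_{ij}}$ on $(\be_1,\be_2,\be_3)$ and zero on the other contents. By the previous paragraph and Remark \ref{indep}, $\phi\in\cO_m^+$. Suppose that $\phi\in\cO_m$. By homogeneity in the $t_i$, it is represented by a polynomial of degree at most $3c(N+C)$ in the $p_l[u]$. Its value at the word $(\be_i+kv_i)_{i=1}^3$ is then a polynomial in $k$ of degree at most $3c(N+C)$. This polynomial is nonzero at $k=0$ and vanishes at $k=1,\dots,4cN$. For $N>3C$ this is impossible. So for such $N$ every $cP$ has a minimal cubic relation, and by Proposition \ref{free} freeness fails in degree three.
\end{proof}

\end{document}
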